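\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A short proof of the ``bottom up'' characterization\\ of smooth Deligne-Mumford stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

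An orbifold can have large non-abelian stabilizers at special points, and one might expect these to carry information that cannot be seen along divisors. Geraschenko and Satriano \cite{GS} proved that they do not. A tame orbifold can be rebuilt from its coarse space and its ramification in codimension 1, by taking a canonical stack, then a root stack, then a canonical stack again. In this note we give a short proof of their theorem.

The proof rests on one observation. Write the orbifold locally as $[V/G]$, and pull it back to the standard chart of the root stack. The result is a quotient $[W/G]$ in which \emph{every codimension 1 point of $W$ has a $G$-invariant uniformizer coming from the chart}. Comparing orders of vanishing then shows that the chart is $W/G$, and taking a trace shows that $G$ acts freely in codimension 1. Together, these say that $[W/G]$ is the canonical stack of the chart.

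We work over an arbitrary field $k$. A stack $\Y$ has \emph{tame quotient singularities} if it is covered, in the \'etale topology, by quotients of smooth varieties by finite groups of order invertible in $k$. We write $\Y^\can$ for its canonical stack. Canonical stacks and root stacks are recalled in the next section.

\begin{theorem}[{\cite[Theorem 1]{GS}}]\label{thm:main}
Let $\pi\colon\X\to X$ be the coarse space morphism of a smooth separated tame Deligne-Mumford stack, of finite type over $k$, whose generic stabilizer is trivial. Write $D\subseteq X$ for the ramification divisor of $\pi$ and $\D\subseteq X^\can$ for the divisor lying over it. Form $\sqrt{\D/X^\can}$ by rooting each component $\D_i$ of $\D$ to the order $e_i$ with which $\pi$ ramifies there.
\begin{enumerate}
\item[(a)] The stack $\sqrt{\D/X^\can}$ has tame quotient singularities, and $\pi$ is the composite
\[
\X\cong\sqrt{\D/X^\can}^{\,\can}\to\sqrt{\D/X^\can}\to X^\can\to X.
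\]
\item[(b)] Suppose $D$ is Cartier, so that the roots can be taken on $X$ itself. Then $\sqrt{D/X}$ has tame quotient singularities, and $\pi$ is the composite
\[
\X\cong\sqrt{D/X}^{\,\can}\to\sqrt{D/X}\to X.
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{rmk:grouping}
As in \cite{GS}, components with the same ramification degree may be rooted together. We therefore allow each $\D_i$ to be any reduced union of components sharing the degree $e_i$, with every component used exactly once. The hypothesis in (b) is the one needed to define $\sqrt{D/X}$: the divisors being rooted are Cartier on $X$.
\end{remark}

\begin{remark}[Comparison with the original proof]\label{rmk:comparison}
The only complete earlier proof we know of is that of \cite{GS}; later papers such as \cite{ADLI,GK} quote the result. That proof begins as ours does, by lifting $\pi$ to $X^\can$ and then to a morphism $g$ to the root stack. It next shows that $g$ is an isomorphism over a large open substack on which the root stack is smooth. This takes two lemmas and two corollaries, which rely on a representability criterion, jet spaces, two further applications of purity, and Zariski's Main Theorem for stacks. It then passes to the whole root stack using a lemma on affine diagonals, the cohomological characterization of tame stacks \cite{AOV}, and good moduli spaces \cite{Alper}.

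Here everything after the construction of $g$ is replaced by two short computations in discrete valuation rings. Nothing about the singularities of the root stack is needed in advance, not even normality. Our one lemma is the universal property of canonical stacks, which \cite{GS} quotes as background. A reader who grants it may go directly from the definitions to the proof of the theorem.
\end{remark}

\subsection*{Attributions}
The theorem and the morphism $g$ are due to Geraschenko and Satriano, and the toric case goes back to Fantechi, Mann, and Nironi \cite{FMN}. Lemma \ref{lem:can} is a form of \cite[Theorem 4.6]{FMN}. We include a proof because that paper works over $\CC$; the method, applying purity to a normalized fiber product, is that of Vistoli \cite[proof of 2.8]{Vistoli}. The rounding argument in Step 1 below is familiar from cyclic covers \cite[\S3]{EV}. For reflection groups it amounts to Stanley's description of semi-invariants \cite{Stanley}, a version of which appears in the local description in \cite{GS}. Step 2 is the classical fact that tame inertia acts faithfully on the cotangent line \cite[Ch.~IV, \S2]{Serre}. Our contribution is to notice that these two facts, applied on $W$, prove the whole theorem.

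\section*{Background and a preliminary lemma}

All stacks are Deligne-Mumford and of finite type over $k$. Call a morphism $q\colon\X\to\Z$ an \emph{orbifold structure} if $\Z$ has an \'etale cover by affine schemes over each of which $q$ takes the form
\[
[V/G]\to V/G.
\]
Here $V$ is a smooth affine scheme, possibly disconnected, and $G$ is a finite group of order invertible in $k$ acting freely on a dense open subset of $V$. Call the structure \emph{canonical} if the actions can be chosen free outside codimension 2. Since taking invariants commutes with flat base change, we may refine the cover at will. Recall that $V/G$ is normal, and that $V\to V/G$ is finite, surjective, and preserves the codimension of points.

The \emph{ramification degree} of $q$ over a prime divisor is the ramification index of $V\to V/G$ at the codimension 1 points above it. It divides $|G|$, so it is invertible in $k$. The \emph{ramification divisor} is the reduced union of the prime divisors over which this degree exceeds 1.\footnote{These are also the prime divisors over whose generic points $q$ is not \'etale: the argument of Step 2 shows that the action is free at a codimension 1 point where the index is 1.}

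We use the following standard facts.
\begin{itemize}
\item \emph{Local structure} (\cite[Lemma 2.2.3 and its proof]{AV}, \cite[Theorem 11.3.1]{Olsson}). \'Etale locally on its coarse space, a separated Deligne-Mumford stack is the quotient of an affine scheme by the stabilizer of a geometric point. Hence the morphism $\pi$ of Theorem \ref{thm:main} is an orbifold structure.

\item \emph{Canonical stacks} \cite[2.9 and the proof of 2.8]{Vistoli}. A space $X$ with tame quotient singularities has a canonical orbifold structure $X^\can\to X$. For a stack $\Y$, the notation $\Y^\can\to\Y$ likewise stands for a canonical orbifold structure, which is unique up to isomorphism by Lemma \ref{lem:can}.

\item \emph{Root stacks} (\cite[\S2]{Cadman}, \cite[\S1.3]{FMN}). Given effective Cartier divisors $\D_1,\dots,\D_m$ on $\Z$ and orders $e_1,\dots,e_m$, the morphism $\sqrt{\D/\Z}\to\Z$ is an isomorphism away from the $\D_i$, and its formation commutes with \'etale base change. A morphism to $\Z$ lifts to $\sqrt{\D/\Z}$ if it pulls each $\D_i$ back to $e_i$ times an effective Cartier divisor. If $\Z=\spec A$ and $\D_i$ has equation $f_i$, then
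\begin{equation}\label{eq:root}
\sqrt{\D/\Z}=[\spec C/\mu],\qquad C=A[t_1,\dots,t_m]/(t_i^{e_i}-f_i)_i,\qquad \mu=\textstyle\prod_i\mu_{e_i},
\end{equation}
where $\mu_{e_i}$ scales $t_i$.

\item \emph{Purity} \cite[Expos\'e X, Theorem 3.1]{SGA1}. Let $N\to V$ be a finite morphism from a normal scheme to a smooth one, with every component of $N$ dominating a component of $V$. If it is \'etale outside codimension 2 in $V$, then it is \'etale.
\end{itemize}

\begin{lemma}\label{lem:can}
Let $\X\to\Y$ and $\Z\to\Y$ be orbifold structures, the second of them canonical. Then the first lifts to an orbifold structure $\X\to\Z$. If both are canonical, then $\X\cong\Z$ over $\Y$.
\end{lemma}
\begin{proof}
Choose an open $\Y^\circ\subseteq\Y$, with complement of codimension at least 2, over which $\Z\to\Y$ is an isomorphism. Let $\N$ be the normalization of the closure of the preimage of $\Y^\circ$ in $\X\times_\Y\Z$. We claim that $\N\to\X$ is an isomorphism and $\N\to\Z$ is an orbifold structure.

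Both claims are \'etale local on $\Y$, so assume $\X=[V/G]$, $\Z=[U/H]$, and $\Y=V/G=U/H$. Then $\N=[N/(G\times H)]$, where $N$ is normal, finite over $V$ and $U$, and agrees with $V\times_\Y U$ over $\Y^\circ$. Thus $N\to V$ is an $H$-torsor over $\Y^\circ$, and is \'etale by purity. It is then an $H$-torsor everywhere, because $H\times N\to N\times_VN$ is a generic isomorphism of finite \'etale $V$-schemes. So $\N\cong\X$, and $N$ is smooth. The base change of $\N\to\Z$ to $U$ is $[N/G]\to U$. Since $N\to U$ is generically a $G$-torsor, $N/G$ is finite and birational over the normal scheme $U$, so $N/G=U$. This proves the claims.

If both structures are canonical, choose $\Y^\circ$ to work for both. Then $\N\cong\Z$ by symmetry.
\end{proof}

\section*{Proof of Theorem \ref{thm:main}}

For (a), put $\Z=X^\can$ and let $q\colon\X\to\Z$ be the lift of $\pi$ given by Lemma \ref{lem:can}. It has the same ramification degrees as $\pi$, because $X^\can\to X$ is an isomorphism outside codimension 2. For (b), put $\Z=X$, $q=\pi$, and $\D=D$. In both cases $q$ is an orbifold structure with ramification divisor $\D=\sum\D_i$, and the $\D_i$ are Cartier (in (a), because $\Z$ is smooth).

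The reduced preimage $\E_i$ of $\D_i$ is Cartier since $\X$ is smooth, and $q^*\D_i=e_i\E_i$. So $q$ lifts to
\[
g\colon\X\to\Y:=\sqrt{\D/\Z}.
\]
It suffices to show that $g$ is a canonical orbifold structure, for then $\Y$ has tame quotient singularities and $\X\cong\Y^\can$ over $\Y$.

This is \'etale local on $\Z$. We may therefore assume that $\X=[V/G]$, that $\Z=V/G=\spec A$ for a normal domain $A$ with fraction field $K$, and that $\Y=[\spec C/\mu]$ as in \eqref{eq:root}. The $e_i$ are invertible in $k$, so $\spec C\to\Y$ is an \'etale $\mu$-torsor. Its pullback
\[
W:=V\times_\Y\spec C
\]
is finite \'etale over $V$, hence smooth and affine, say $W=\spec B$. It carries commuting actions of $G$ and $\mu$, and $G$ acts generically freely. The base change of $g$ to $\spec C$ is $[W/G]\to\spec C$. So we must show that $C=B^G$ and that $G$ acts freely on $W$ outside codimension 2.

Let $w\in W$ be a codimension 1 point, with image $z\in\spec A$. Put $e=e_i$ if $z\in\D_i$, and $e=1$ if $z\notin\D$. Since $W\to V$ is \'etale, $t_i^{e_i}=f_i$, and $\D_i$ is reduced, we have
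\begin{equation}\label{eq:ord}
\ord_w(h)=e\cdot\ord_z(h)\ \text{ for }h\in K^\times,\qquad
\ord_w(t_i)=\begin{cases}1&\text{if }z\in\D_i,\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\medskip
\noindent\emph{Step 1: $C=B^G$.}
Both $\X\to\Z$ and $\Y\to\Z$ are isomorphisms over $\spec K$, hence so is $g$. Thus $C\to B^G$ becomes an isomorphism after tensoring with $K$. As both are torsion-free $A$-modules,
\[
C=\bigoplus_a A\,t^a\ \subseteq\ B^G\ \subseteq\ \bigoplus_a K\,t^a,
\]
where $t^a=\prod t_i^{a_i}$ and $0\le a_i<e_i$. The summands are the weight spaces of $\mu$, and $\mu$ preserves $B^G$, so $B^G$ is spanned by its nonzero elements of the form $ht^a$ with $h\in K$. Given such an element and a codimension 1 point $z\in\spec A$, choose $w$ above $z$. Since $z$ lies on at most one $\D_i$, \eqref{eq:ord} gives
\[
0\ \le\ \ord_w(ht^a)\ \le\ e\cdot\ord_z(h)+(e-1).
\]
So $\ord_z(h)\ge0$ for every $z$. As $A$ is normal, $h\in A$, and $ht^a\in C$.

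\medskip
\noindent\emph{Step 2: $G$ acts freely outside codimension 2.}
Let $w\in W$ have codimension 1, and let $I\subseteq G$ be the subgroup fixing $w$ and acting trivially on its residue field. We must show that $I$ is trivial. By \eqref{eq:ord}, the ring $\O_{W,w}$ has a $G$-invariant uniformizer $t$: take $t_i$ if $z\in\D_i$, and a uniformizer at $z$ if $z\notin\D$. Put $\tr=\sum_{\sigma\in I}\sigma$. For a unit $u\in\O_{W,w}$ and $n\ge0$,
\[
\tr(t^nu)=t^n\tr(u)\qquad\text{and}\qquad \tr(u)\equiv|I|\,u\not\equiv0\pmod t.
\]
So $\tr$ kills no nonzero element of $\O_{W,w}$. But it kills $\sigma b-b$ for all $\sigma\in I$ and $b\in\O_{W,w}$. Hence $I$ acts trivially on $\O_{W,w}$. Since $G$ acts generically freely, $I$ is trivial.

\medskip
Thus $g$ is a canonical orbifold structure, which proves both (a) and (b).\qed

\section*{A local description of the proof}

The scheme $W$ is easy to write down when the roots already exist on $V$. Keep the notation above, and suppose that $V$ is connected, that $k$ contains the $e_i$-th roots of unity, and that $f_i=s_i^{e_i}$ for non-units $s_i\in\O(V)$. Then $G$ acts on $s_i$ by a character $\chi_i\colon G\to\mu_{e_i}$, and
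\[
B=\O(V)[u_1,\dots,u_m]/(u_i^{e_i}-1)_i,\qquad t_i=u_is_i,
\]
with $G$ acting on $u_i$ by $\chi_i^{-1}$. Step 1 says that the functions on $V$ on which $G$ acts by $\prod\chi_i^{a_i}$ form the free $A$-module generated by $\prod s_i^{a_i}$. In particular these characters are distinct. Writing $G_0=\bigcap\ker\chi_i$, we get $G/G_0\cong\mu$ and $C\cong\O(V)^{G_0}$, so the factorization $\X\to\Y\to\Z$ is
\[
[V/G]\to[(V/G_0)/(G/G_0)]\to V/G.
\]
Step 2 says that no nontrivial element of $G_0$ fixes a divisor pointwise. For linear actions, \cite{GS} gives a description of this kind using the Chevalley-Shephard-Todd theorem and an analysis of orbits of reflecting hyperplanes.

\section*{An example and a counterexample}

\begin{example}[The symmetric group]
Let $S_n$ permute the coordinates of $\AA^n$, where $n\ge2$ and $n!$ is invertible in $k$. The ramification divisor is cut out by the discriminant $f=s^2$, where $s=\prod_{i<j}(x_i-x_j)$. Here $G_0$ is the alternating group. Step 1 is the fact that every alternating polynomial is $s$ times a symmetric one, and Step 2 is the fact that transpositions are odd.
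\end{example}

\begin{example}[Step 2 needs tameness]
In characteristic $p>0$, let $\ZZ/p$ act on $\AA^2$ by $(x,y)\mapsto(x+y,y)$. The quotient is the smooth surface $\spec k[x^p-xy^{p-1},y]$. The action is free away from the line $y=0$, and $y$ is an invariant uniformizer along that line, so every ramification index is 1. Nevertheless the line is fixed pointwise, so the quotient stack differs from its coarse space. The trace argument fails because $\tr(1)=0$.
\end{example}

\end{document}
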